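\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,bm}

\begin{document}

\title{Coherent flow with streamlines of arbitrary shape generated by the inverse cascade of $2d$ turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We examine the coherent flow of two-dimensional ($2d$) turbulence in a finite box without assuming that its streamlines are circular or straight. For the passive regime of small-scale fluctuations we find the Reynolds shear stress on a closed streamline of arbitrary shape. It yields a closed equation for the coherent flow, which applies to the hyperbolic region as well as to the vortices and follows from a variational principle. We prove that the equation has a weak solution in a square cell, and that near the cell center this solution tends to an isotropic vortex with the universal flat velocity profile.

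\end{abstract}

\maketitle

\section{Introduction}

To predict a mean flow coexisting with turbulence one has to express the Reynolds stress through the mean flow itself. This can rarely be done starting from the hydrodynamic equations. A favorable case is $2d$ turbulence in a finite box. There the inverse cascade \cite{Kra} accumulates energy in a coherent flow, which can be strong enough to govern the dynamics of the fluctuations.

The coherent flow has been observed in experiments \cite{Som,Xia} and in simulations \cite{SY,CCKL}. It consists of vortices and a hyperbolic flow around them. In Ref.~\cite{LBFKL} the polar velocity in the vortices was found to be independent of the radius, $U=\sqrt{3\epsilon/\alpha}$, where $\epsilon$ is the energy production rate and $\alpha$ is the bottom friction coefficient. Kolokolov and Lebedev \cite{KL} related this flat profile to the passive regime, where the fluctuations do not interact with each other. For an isotropic vortex with shear rate $\Sigma$ they derived the stress $\langle uv\rangle=\epsilon/\Sigma$, and the flat profile is a particular solution of the resulting equation.

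The theory has since been extended to straight jets \cite{WB,Fri}, to other relations between viscosity and friction \cite{Fri,KL20}, and to the statistics of the fluctuations \cite{KL16,FH}. Deviations caused by a finite pumping length were studied numerically \cite{Par}. The present state of the subject and the earlier history of the law $\epsilon/\Sigma$ are described in the review \cite{FGS}. In all these works the streamlines are taken to be circles or straight lines. Then a single stress component, constant along a streamline, exchanges energy with the mean flow, and the energy balance fixes it. On a general streamline two components take part in the exchange and both depend on position, so the energy balance is not sufficient. To our knowledge, no closed equation for the coherent flow has been obtained in this case.

Here we obtain such an equation, using the same physical approximations as Ref.~\cite{KL}. We show that the shear stress is determined by the local velocity and by the dependence of the period of revolution on the area inside the streamline. We then construct a solution filling a square cell, the hyperbolic region included. Both the isotropy of its vortex and the flat profile are derived from the equation.

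\section{General Relations}
\label{sec:general}

Let turbulence be excited in a box of size $L$ by a random force that is short correlated in time and statistically homogeneous and isotropic. The force acts in a ring of wave vectors of order $k_f\gg 1/L$. A fluctuation with wave vector $k$ decays at the rate
\begin{equation}
\Gamma(k)=\alpha+\gamma (k/k_f)^{2p}.
\label{Gamma}
\end{equation}
For ordinary viscosity $p=1$ and $\gamma=\nu k_f^2$, while $p>1$ describes hyperviscosity. The passive regime of Ref.~\cite{KL} corresponds to
\begin{equation}
|\Sigma|\gg\epsilon^{1/3}k_f^{2/3}\gg\gamma\gg\alpha .
\label{passive}
\end{equation}
Outside the vortices $|\Sigma|\sim L^{-1}\sqrt{\epsilon/\alpha}$, so the first inequality holds there if $L\ll R_u=\epsilon^{1/6}\alpha^{-1/2}k_f^{-2/3}$. We assume this when discussing the hyperbolic region.

We write the mean velocity as $\bm V=(-\partial_2\Psi,\partial_1\Psi)$ and the mean vorticity as $\Omega=\nabla^2\Psi$. To leading order the mean flow obeys the stationary Euler equation
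\begin{equation}
\bm V\cdot\nabla\Omega=0.
\label{euler}
\end{equation}
It leaves the value of $\Omega$ on each streamline arbitrary. These values are fixed by the weak effects of dissipation and fluctuations.

Consider a family of nested closed streamlines, traversed counterclockwise. We label a streamline by the area $A$ of the domain $D_A$ inside it, and a prime on a function of $A$ means $d/dA$. The period, the frequency and the circulation are
\begin{equation}
T=\oint\frac{dl}{V},\qquad f=\frac1T=\frac{d\Psi}{dA},\qquad
\mathcal C=\oint dl\,V .
\label{defs}
\end{equation}
By Stokes' theorem $\Omega=\mathcal C'$. An overbar denotes the average over the period,
\begin{equation}
\overline X=f\oint\frac{dl}{V}\,X=\frac{d}{dA}\int_{D_A}d^2r\,X .
\label{bar}
\end{equation}
The local shear rate is $\Sigma=\partial_nV-V/R$, where $n$ is the outward normal and $R$ is the curvature radius of the streamline. Differentiating the integral for $T$ we find
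\begin{equation}
T'=-\overline{\Sigma/V^2}.
\label{Tprime}
\end{equation}

Let $u$ and $v$ be the components of the fluctuating velocity $\bm v$ along $\bm V$ and along the outward normal. Angular brackets denote averaging over the fluctuations. We multiply the averaged Navier-Stokes equation by $\bm V$ and integrate it over $D_A$. Advection and pressure drop out, since $\bm V$ is tangent to the boundary. Integrating the Reynolds term by parts and then differentiating over $A$, we obtain
\begin{equation}
f\oint d\bm l\cdot(\partial_t+\hat\Gamma)\bm V
=\overline\Pi-\left(T\,\overline{V^2\langle uv\rangle}\right)' .
\label{budget}
\end{equation}
Here $\hat\Gamma$ is the operator with symbol (\ref{Gamma}), and $\Pi=\langle v_iv_j\rangle\partial_jV_i$ is the rate of energy transfer from the fluctuations to the mean flow. Without fluctuations and friction, the stationary form of Eq.~(\ref{budget}) is Batchelor's condition for closed streamlines \cite{Bat}.

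\section{Coherent Flow}
\label{sec:flow}

\subsection{Reynolds stress}

The right-hand side of Eq.~(\ref{budget}) is calculated in Appendix~\ref{app:passive}. On any smooth closed streamline without stagnation points and with $T'\neq0$,
\begin{equation}
\langle uv\rangle=-\frac{\epsilon}{V^2\,T'}
=\frac{\epsilon}{V^2\;\overline{\Sigma/V^2}},\qquad
\overline\Pi=\epsilon .
\label{main}
\end{equation}
The first relation holds at every point of the streamline. Dissipation gives relative corrections at most of order $(\gamma/|\Sigma|)^{2/(2p+1)}$ and $\alpha/\gamma$.

For a circle, $V$ and $\Sigma$ are constant and Eq.~(\ref{main}) reduces to $\epsilon/\Sigma$. In general the stress is not given by the local shear rate. The relevant fluctuations survive for many revolutions, and their net stretching is caused by the difference of periods between neighboring streamlines.

Let us specify the approximations. We neglect the interaction of the fluctuations, and we treat the mean velocity gradient as uniform on their scale. For a circular vortex the latter is the shear approximation of Ref.~\cite{KL}. It means that the limit $k_fL\to\infty$ is taken before $\gamma/|\Sigma|\to0$. With $|\Sigma|\sim L^{-1}\sqrt{\epsilon/\alpha}$, the fluctuations are passive and friction dominates the damping of the mean flow if
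\begin{equation}
(k_fL)^2\,\gamma/|\Sigma|\ll\gamma/\alpha\ll(k_fL)^{2p}.
\end{equation}
This interval is wide in our limit. The opposite order of limits, discussed for symmetric flows in Refs.~\cite{WB,Fri}, is not treated here.

\subsection{Closed equation}

We substitute Eq.~(\ref{main}) into Eq.~(\ref{budget}) and use $T+T(T/T')'=(T^2/T')'$. For ordinary viscosity $\oint d\bm l\cdot\nabla^2\bm V=\oint dl\,\partial_n\Omega=T\mathcal C\Omega'$, because $|\nabla A|=TV$. The result is
\begin{gather}
\partial_t\mathcal C+\alpha\mathcal C-\nu T\mathcal C\mathcal C''=J',
\label{closed}\\
J=\epsilon T^2/T'=-\epsilon/f' .
\label{J}
\end{gather}
The time derivative describes evolution that is slow compared with $1/\gamma$. It can be taken at fixed $A$: an area-preserving displacement of a contour with constant $\Omega$ does not change the circulation.

The shape of the streamlines follows from $\nabla^2\Psi=\mathcal C'(A)$, which closes the system. A similar coupling of a $2d$ equilibrium to one-dimensional transport is known in plasma physics \cite{Grad}. For a circular vortex $J=-4\pi^2r^2\langle uv\rangle$ is proportional to the flux of angular momentum. Equation (\ref{closed}) shows that the action of the fluctuations keeps the form of a flux even without rotational symmetry.

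From now on we consider stationary flows outside the viscous cores and omit the term with $\nu$. No external torque is applied at a vortex center, so $J(0)=0$ and
\begin{equation}
-\frac{\epsilon}{f'}=J=\alpha\int_0^A dA_1\,\mathcal C(A_1).
\label{stat}
\end{equation}
Thus the period grows outwards. Since $\overline{V^2}=f\mathcal C$, integration by parts gives
\begin{equation}
\alpha\int_{D_A}d^2r\,V^2=\epsilon\left(A+\frac{T}{T'}\right).
\label{energy}
\end{equation}

\section{Coherent Vortex}
\label{sec:vortex}

\subsection{Universal interval}

The geometry enters Eq.~(\ref{stat}) only through the shape factor
\begin{equation}
S=\frac{\mathcal CT}{4\pi A}\ge\frac{\ell^2}{4\pi A}\ge1,
\label{shape}
\end{equation}
where $\ell$ is the length of the streamline. We have used the Schwarz and the isoperimetric inequalities. In this notation $J'=4\pi\alpha ASf$. The isotropic flat profile has $S=1$ and $f=f_0$, where
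\begin{equation}
f_0(A)=\frac{U}{\sqrt{4\pi A}},\qquad U=\sqrt{3\epsilon/\alpha}.
\label{flat}
\end{equation}

Suppose that $S_-\le S\le S_+$ for $A<A_1$. Then every solution of Eq.~(\ref{stat}) satisfies there
\begin{equation}
\frac{f_0(A)-f_0(A_1)}{\sqrt{S_+}}\le f(A)\le
\frac{f_0(A)}{\sqrt{S_-}}+f(A_1).
\label{bounds}
\end{equation}
To prove the upper bound, put $\tilde f=f_0/\sqrt{S_-}$ and $\tilde J=-\epsilon/\tilde f'$, so that $\tilde J'=4\pi\alpha AS_-\tilde f$. Take a maximal interval where the bound fails. In it $J'>\tilde J'$. At its left end $J\ge\tilde J$, either because $f'\ge\tilde f'$ there or because the end is $A=0$, where both fluxes vanish. Hence $J>\tilde J$ and $f'>\tilde f'$ in the whole interval. The violation therefore grows up to $A_1$, where the bound obviously holds. This is a contradiction. The lower bound follows in the same way with $S_+$ and reversed inequalities.

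If $S$ has a finite limit at the center, we let $A\to0$ and then $A_1\to0$ in Eq.~(\ref{bounds}). As $\overline{V^2}=U^2S(f/f_0)^2$, we obtain
\begin{equation}
\overline{V^2}\to3\epsilon/\alpha .
\label{universal}
\end{equation}
This value depends neither on the shape of the vortex nor on the flow around it.

\subsection{Isotropy}

Suppose that the flow has a smooth scale-invariant limit at the center. By Eq.~(\ref{bounds}) the limit is $\Psi=rh(\varphi)$, up to a constant, where $r,\varphi$ are polar coordinates and $h>0$. Equation (\ref{euler}) requires $h_{\varphi\varphi}+h=c/h$, and integration over $\varphi$ shows that $c>0$.

This equation is known from the curve shortening problem, and its only positive $2\pi$-periodic solution is the constant \cite{AL}. For completeness we recall the reason. The equation implies
\begin{equation}
(\partial_\varphi^2+1)h_\varphi=-\frac{ch_\varphi}{h^2},\quad
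(\partial_\varphi^2+4)(h^2)_\varphi=\frac{4ch_\varphi}{h}.
\end{equation}
Let $(0,P)$ be a half-period of a nonconstant solution, with $h_\varphi>0$. We multiply both relations by $\sin(\pi\varphi/P)$ and integrate by parts. The first gives $P<\pi$ and the second gives $P>\pi/2$, so $2\pi$ cannot be a multiple of the period $2P$.

Thus a scale-invariant vortex is isotropic and flat. For the solution constructed in the next section, the approach to this vortex is proved without assuming that a limit exists.

\section{Hyperbolic region}
\label{sec:hyperbolic}

\subsection{Separatrix}

Let the nested streamlines fill a cell of area $A_s$ bounded by a separatrix, where $f=0$ and, by convention, $\Psi=0$. The upper bound (\ref{bounds}) with $A_1=A_s$ and $S_-=1$ gives
\begin{equation}
f\le f_0,\qquad\text{that is,}\qquad T\ge\sqrt{4\pi\alpha A/3\epsilon}.
\label{upper}
\end{equation}
No streamline of the cell is traversed faster than the circle of the same area in the flat vortex.

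For a flow of finite energy, $\epsilon T/T'=\alpha f(A)\int_0^AdA_1\,\mathcal C$ vanishes as $A\to A_s$. This follows by dominated convergence, since $f(A)\le f(A_1)$. Equation (\ref{energy}) then shows that the mean of $V^2$ over each cell is $\epsilon/\alpha$, one third of the central value (\ref{universal}).

The flux $J$ increases with $A$, so $|f'|$ is bounded near the separatrix. Therefore $f^2=2\int_A^{A_s}dA_1\,f|f'|\le\mathrm{const}\,|\Psi|$, and
\begin{equation}
T\ge\mathrm{const}\,|\Psi|^{-1/2}.
\label{sep}
\end{equation}
Ordinary saddle points produce only a logarithmic growth of $T$. Hence a solution of Eq.~(\ref{stat}) cannot be a smooth flow whose stagnation points on the separatrix are all nondegenerate saddles. At finite $\gamma$ this conclusion refers to the flow outside a layer near the separatrix, where $\gamma T\gtrsim1$ or the inequalities (\ref{passive}) fail.

\subsection{Square cell}

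Equations (\ref{euler}) and (\ref{stat}) are the stationarity conditions of the single functional
\begin{equation}
\mathcal F=\frac\alpha2\int d^2r\,(\nabla\Psi)^2
-\epsilon\int_0^{A_s}dA\,\ln\left|\frac{d^2\Psi}{dA^2}\right| .
\label{F}
\end{equation}
Area-preserving deformations of the streamlines leave the second term unchanged and give Eq.~(\ref{euler}). Changes of $\Psi(A)$ at fixed streamlines give Eq.~(\ref{stat}).

We apply this principle to a square cell with $\Psi=0$ on its sides. Odd reflections in the sides turn the flow into a chessboard pattern. For $A_s=L^2/2$ the pattern is a pair of opposite vortices in a periodic box of size $L$, as in the simulations \cite{CCKL,LBFKL}.

In Appendix~\ref{app:min} we prove that $\mathcal F$ attains its minimum among flows with non-increasing $f(A)$. The minimizing flow can be chosen to have the symmetry of the square and nested streamlines. It is a weak solution of the stationary Euler equation, it satisfies Eq.~(\ref{stat}) for all $0<A<A_s$, and it has $f(A_s)=0$. In Appendix~\ref{app:center} we prove that for this flow
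\begin{equation}
\lim_{A\to0}\frac1A\int_{D_A}d^2r
\left(\bm V-\sqrt{3\epsilon/\alpha}\;\bm e_\varphi\right)^2=0,
\label{center}
\end{equation}
where $\bm e_\varphi$ is the unit polar vector. Thus one solution joins the isotropic flat vortex to the square separatrix. When lengths are measured in $\sqrt{A_s}$ and velocities in $\sqrt{\epsilon/\alpha}$, the problem that defines it contains no parameters.

\section{Conclusion}

We have extended the theory of the passive regime to closed streamlines of arbitrary shape. The stress (\ref{main}) leads to the closed equation (\ref{closed}), whose stationary solutions obey the variational principle (\ref{F}). In a square cell the principle gives a coherent flow that includes the hyperbolic region and has the universal vortex of Refs.~\cite{LBFKL,KL} at its center.

Relations (\ref{stat}), (\ref{energy}) and (\ref{upper}) involve only the mean velocity, $\epsilon$ and $\alpha$. They can be tested without measuring the Reynolds stress, which requires very long averaging \cite{FH}.

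The passive regime and the scale separation are physical approximations, and we have not derived them rigorously from the Navier-Stokes equation. We also have not proved that the minimizing flow is unique, smooth or hydrodynamically stable. These questions, the structure of the layer near the separatrix, and the case $R_u<L$ remain open.

\appendix

\section{Passive regime}
\label{app:passive}

Here we derive Eq.~(\ref{main}). In the approximations of Section~\ref{sec:flow} the fluctuating vorticity is advected by the mean flow as a passive scalar. Its local spectrum $F(\bm r,\bm k)$ obeys the kinetic equation (see, e.g., Ref.~\cite{NL})
\begin{equation}
\frac{dF}{dt}=2\epsilon k^2\chi(k)-2\Gamma(k)F .
\label{kinetic}
\end{equation}
The derivative is taken along the rays $\dot{\bm r}=\bm V$, $\dot k_j=-k_i\partial_jV_i$. The pumping spectrum $\chi\ge0$ vanishes outside the pumping ring and is normalized by $\int d^2k\,\chi/(2\pi)^2=1$. If $k_n$ and $k_t$ are the normal and tangential components of $\bm k$, then
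\begin{align}
\langle uv\rangle&=-\int\frac{d^2k}{(2\pi)^2}\,F\,\frac{k_nk_t}{k^4},
\label{uvF}\\
\Pi&=-\frac12\int\frac{d^2k}{(2\pi)^2}\,F\,\frac{d}{dt}\frac1{k^2}.
\label{PiF}
\end{align}

\subsection{Reduction to the direction of the wave vector}

Let $\theta$, defined modulo $1$, be the travel time along a streamline divided by $T$. Then $\dot\theta=f$ and $d^2r=dA\,d\theta$. We write $\bm k=m(s\nabla A+\nabla\theta)$, so that $d^2k=|m|\,dm\,ds$. An advected phase is a function of $A$ and $\theta-f(A)t$. Therefore $\dot m=0$ and $\dot s=-f'$. Introduce the smooth periodic functions $a(\theta)=|\nabla A|^2=T^2V^2$ and $b(\theta)=\nabla A\cdot\nabla\theta/a$. Then
\begin{equation}
\sigma\equiv\frac{k_n}{k_t}=a(s+b),\qquad
\kappa(\theta,s)\equiv\frac{k^2}{m^2}=\frac{1+\sigma^2}{a}.
\end{equation}

We take $f'<0$; the opposite sign reduces to this one by $s\to-s$, $b\to-b$. We measure lengths in the size of the streamline and choose the time unit so that $f'=-1$. Now $\gamma$ is the small parameter, and any $\alpha\lesssim\gamma$ is allowed. Constants implied by $\lesssim$ and $O$, and constants denoted by $c>0$, may depend on the streamline, on $p$ and on the form of $\chi$, but not on $\gamma$, $\theta$ or $s$.

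The variable $s$ serves as time along a ray, and $\beta=\theta-fs$ is conserved. Put
\begin{equation}
K(z)=\kappa^p(\beta+fz,z),\quad
Y=\frac1{K(z)}\int_z^sdz_1\,K(z_1).
\end{equation}
The stationary solution of Eq.~(\ref{kinetic}) is
\begin{equation}
F=2\epsilon\int_{-\infty}^s\!dz\,q^2\chi(q)\,
e^{-2\alpha(s-z)-2\gamma Y(q/k_f)^{2p}},
\end{equation}
where $q^2=m^2\kappa(\beta+fz,z)$. Equations (\ref{uvF}) and (\ref{PiF}) contain $F$ only through the integral $\int dm\,F/[(2\pi)^2|m|]\equiv2\epsilon N/\pi$. Changing the variable $m$ to $q$, we find
\begin{gather}
N(\beta,s)=\int_{-\infty}^sdz\,e^{-2\alpha(s-z)}G(\gamma Y),
\label{N}\\
G(\xi)=\int\frac{d^2q}{(2\pi)^2}\,\chi(q)\,e^{-2\xi(q/k_f)^{2p}} .
\end{gather}
The function $G$ and its derivatives decay exponentially. Owing to the isotropy of the pumping, $G(0)=1$ for every position and direction of the initial wave vector.

Since $ds/\kappa=d\sigma/(1+\sigma^2)$ at fixed $\theta$, we have
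\begin{align}
\langle uv\rangle&=-\frac{2\epsilon}{\pi}\int d\sigma\,
\frac{\sigma N}{(1+\sigma^2)^2},
\label{uvN}\\
\overline\Pi&=\frac{\epsilon}{\pi}\int_0^1d\theta\int d\sigma\,
\frac{\partial_sN}{1+\sigma^2}.
\label{PiN}
\end{align}
The integrals over $\sigma$ are taken at fixed $\theta$, whereas $\partial_s$ is taken at fixed $\beta$. In Eq.~(\ref{PiN}) we have integrated by parts along the rays.

The function $N$ is of order $1/\gamma$, but a constant drops out of both integrals. We must therefore find $N$ up to a constant with an error that tends to zero. We first compare different rays at $s=0$ and then follow a ray.

\subsection{Dependence on the phase}

Let $s=0$, $t=-z$ and $\zeta=\beta-ft$. For $t\ge1$ we have $K=a^p(\zeta)t^{2p}+K_1(\zeta)t^{2p-1}+O(t^{2p-2})$ with a periodic $K_1$. We integrate this expansion, separating the means of the periodic factors and integrating their oscillating parts by parts (twice in the leading term). For all $t\ge0$ this gives
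\begin{gather}
Y=Y_1(\zeta)\,t+Y_0(\zeta)+O\!\left(\frac1{1+t}\right),\nonumber\\
Y_1=\frac{\overline{a^p}}{(2p+1)\,a^p},
\label{Y}
\end{gather}
where $Y_0$ is periodic and depends on $\beta$ only through $\zeta$. Also $Y\ge ct$, see Eq.~(\ref{Ylow}) below. Therefore
\begin{equation}
G(\gamma Y)=G(\gamma tY_1)+\gamma Y_0\,\partial_\xi G(\gamma tY_1)+\dots
\label{Gexp}
\end{equation}
The remainder is $O([\gamma/(1+t)+\gamma^2]e^{-c\gamma t})$, and its integral over $t$ is $O(\gamma|\ln\gamma|)$.

Consider a function $H(\xi,\zeta)$ that is periodic in $\zeta$ and decays exponentially in $\xi$ together with its derivatives. Let $\overline H$ be its mean over $\zeta$, and let $H_1$ be the primitive of $H-\overline H$ over $\zeta$ with zero mean. Two integrations by parts give
\begin{multline}
\int_0^\infty dt\,H(\gamma t,\beta-ft)\\
=\frac1\gamma\int_0^\infty d\xi\,\overline H
+\frac{H_1(0,\beta)}{f}+O(\gamma).
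\label{aver}
\end{multline}
For the first term of Eq.~(\ref{Gexp}), $H=e^{-2\alpha\xi/\gamma}G(\xi Y_1)$. As $H(0,\zeta)=1$, we have $H_1(0,\beta)=0$. This is the step where isotropy removes a phase-dependent contribution of order unity. The second term of Eq.~(\ref{Gexp}) carries a factor $\gamma$, so by Eq.~(\ref{aver}) its $\beta$-dependent part is $O(\gamma)$. We conclude that
\begin{equation}
N(\beta,0)=N_0+O(\gamma|\ln\gamma|)
\label{N0}
\end{equation}
with a constant $N_0$. Moreover, $2\alpha N_0=Q+O(\gamma)$, where
\begin{equation}
Q=\int_0^1d\zeta\int\frac{d^2q}{(2\pi)^2}\,
\frac{\alpha\,\chi(q)}{\alpha+\gamma Y_1(\zeta)(q/k_f)^{2p}} .
\label{Q}
\end{equation}

\subsection{Variation along a ray}

Differentiating Eq.~(\ref{N}) we obtain
\begin{gather}
\partial_sN=1-2\alpha N-D,
\label{dN}\\
D=\gamma\int_{-\infty}^sdz\,e^{-2\alpha(s-z)}\mu\,
|\partial_\xi G(\gamma Y)|,
\nonumber
\end{gather}
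where $\mu=K(s)/K(z)$. The function $K(z)$ lies between two positive multiples of $(1+|z|)^{2p}$. On a quarter of the interval $(z,s)$ one has $|z_1|\ge\max(|z|,|s|)/2$. Hence
\begin{equation}
Y\ge c\,(s-z)(1+\mu),
\label{Ylow}
\end{equation}
and $D\lesssim\gamma\int_{-\infty}^s dz\,\mu\,e^{-c\gamma(s-z)(1+\mu)}$.

Put $\tilde s=1+|s|$. Dropping the exponential gives $D\lesssim\gamma\tilde s^{2p}$. For a second bound we split the integral at $s-z=\tilde s/2$. In the near part $\mu\sim1$, and its contribution is $\lesssim\min(\gamma\tilde s,1)$. The far part is bounded by a constant times
\begin{equation}
e^{-c\gamma\tilde s}\,\gamma\!\int\! dz\,
\min\!\left(\frac{\tilde s^{2p}}{|z|^{2p}},\frac1{\gamma\tilde s}\right)
\lesssim(\gamma\tilde s)^{\frac1{2p}}e^{-c\gamma\tilde s}.
\end{equation}
Together these bounds give
\begin{equation}
D\lesssim E(s)\equiv
\min\left[\gamma\tilde s^{2p},\,(\gamma\tilde s)^{\frac1{2p}},\,1\right].
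\end{equation}

By Eq.~(\ref{N}), $0\le2\alpha N\le1$, so $\partial_sN$ is bounded. With Eq.~(\ref{N0}) this yields $|2\alpha N-Q|\lesssim\min(\gamma\tilde s,1)\le E$. Returning to Eq.~(\ref{dN}), we find
\begin{gather}
\partial_sN=1-Q+O(E),\nonumber\\
N=N_0+(1-Q)s+O(\gamma|\ln\gamma|+|s|E).
\label{Nfinal}
\end{gather}

We insert these expressions into Eqs.~(\ref{uvN}) and (\ref{PiN}), with $s=\sigma/a-b$. The errors are bounded by $\gamma|\ln\gamma|+\int ds\,E/\tilde s^2$. Splitting the last integral at $\tilde s=\gamma^{-1/(2p+1)}$ shows that they are $O(\gamma^{2/(2p+1)})$. Using $\int d\sigma\,\sigma^2/(1+\sigma^2)^2=\pi/2$ and restoring the units, we obtain with this accuracy
\begin{equation}
\langle uv\rangle=\frac{\epsilon(1-Q)}{af'},\qquad
\overline\Pi=\epsilon(1-Q).
\end{equation}
Since $af'=-V^2T'$ and $Q=O(\alpha/\gamma)$, this proves Eq.~(\ref{main}).

\section{Minimum of the functional}
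\label{app:min}

In this and the next Appendix we choose units with $\alpha=\epsilon=A_s=1$. We consider functions $\Psi\le0$ in the square that vanish on its sides and have a finite $L^2$ norm $\|\nabla\Psi\|$. For such a function, $\Psi(A)$ means its increasing rearrangement. The function is admissible if $\Psi(A)$ is concave. The derivative $f'$ in Eq.~(\ref{F}) is understood almost everywhere.

We use standard facts about rearrangements \cite{Kaw,LL}. Rearrangement is a contraction in $L^2$, and $\|\nabla\Psi\|^2\ge4\pi\int dA\,Af^2$. Steiner symmetrization of $|\Psi|$ preserves $\Psi(A)$ and does not increase $\|\nabla\Psi\|$. If its axis passes through the origin, it strictly decreases $\int d^2r\,r^2|\Psi|$ unless it leaves $\Psi$ unchanged.

\subsection{Existence}

The functional is finite for $\Psi=-(1-A)^2$ with square streamlines. For any admissible function we use $\ln|f'|\le A^2|f'|-1-2\ln A$ and $\int_0^\eta dA\,A^2|f'|\le2\int_0^\eta dA\,Af$. By the Schwarz inequality they give
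\begin{equation}
\int_0^\eta dA\,\ln|f'|\le\eta\left(\|\nabla\Psi\|+1-2\ln\eta\right).
\label{coer}
\end{equation}
Taking $\eta=1$, we see that $\mathcal F$ is bounded from below and that $\|\nabla\Psi_n\|$ is bounded along a minimizing sequence. A subsequence converges in $L^2$, with weakly converging gradients. The concave functions $\Psi_n(A)$ also converge. Hence the limit is admissible, and $f_n\to f$ at the continuity points of $f$.

The first term of $\mathcal F$ is lower semicontinuous. To treat the second one, divide $(\eta,1)$ into intervals $I$ by continuity points of $f$. By Jensen's inequality
\begin{equation}
\int_IdA\,\ln|f_n'|\le|I|\ln(\Delta_If_n/|I|),
\end{equation}
where $\Delta_If_n$ is the drop of $f_n$ on $I$, and we set $f_n(1)=f(1)=0$. We let $n\to\infty$ and then refine the partition. The quotients $\Delta_If/|I|$ tend to $|f'|$ almost everywhere. They are bounded in $L^1$, so the positive parts of their logarithms are uniformly integrable and Fatou's lemma applies. Finally we let $\eta\to0$, using Eq.~(\ref{coer}). The result is $\limsup\int dA\ln|f_n'|\le\int dA\ln|f'|$, so the limit is a minimizer.

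The same argument shows that the set of minimizers is compact in $L^2$. We choose one with the least $\int d^2r\,r^2|\Psi|$, where $r$ is counted from the center of the square. Steiner symmetrization about any of the four symmetry axes of the square turns a minimizer into a minimizer. The chosen function is therefore invariant under all four. In particular, its domains $D_A$ are star-shaped.

\subsection{Equations for the minimizer}

Let $\bm W$ be a smooth solenoidal field tangent to the sides. Transport of $\Psi$ by $\bm W$ preserves $\Psi(A)$, and the variation of the first term of $\mathcal F$ gives
\begin{equation}
\int d^2r\,V_iV_j\,\partial_iW_j=0.
\end{equation}
This is the weak form of the stationary Euler equation. It extends to the chessboard pattern, because a periodic test field averaged over the reflections is tangent to the sides.

Since $\mathcal F$ is finite, $f'<0$ almost everywhere. Thus $f>0$ for $A<1$, and the label $A(\bm r)$ is well defined. Put $4\pi AS=\overline{|\nabla A|^2}$, with the bar defined by the last expression in Eq.~(\ref{bar}). By the coarea formula, Eq.~(\ref{shape}) holds for almost all $A$. At fixed $A(\bm r)$ the functional is
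\begin{equation}
\mathcal F=\int_0^1dA\left(2\pi ASf^2-\ln|f'|\right).
\label{F1}
\end{equation}
Replacing $f$ by $\int_A^1dA_1|f'|$ preserves the second term and lowers the first one, unless the two functions coincide. Therefore $f$ is locally absolutely continuous and tends to zero as $A\to1$. Next we multiply $f'$ by $1+\delta(A)$, with a small bounded $\delta$, keeping $f(1)=0$. The first variation is
\begin{equation}
\int_0^1dA\,\delta(A)\left[\,|f'|\int_0^AdA_1\,4\pi A_1Sf-1\right].
\end{equation}
Its vanishing is Eq.~(\ref{stat}). In particular, $f'$ is continuous for $0<A<1$. This regularity suffices for the derivations of Eqs.~(\ref{energy}) and (\ref{upper}).

\section{Center of the vortex}
\label{app:center}

Here we prove Eq.~(\ref{center}). We compare the minimizer with a flow whose inner streamlines are gradually made circular. The strategy is that of the epiperimetric inequalities for minimal surfaces and free boundaries \cite{Rei,Wei}. In this Appendix angular brackets mean averaging over $\varphi$.

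\subsection{Shape of a streamline}

Write the streamline of area $A_1$ as $r=\sqrt{A_1/\pi}\,\rho(\varphi)$. Then $\langle\rho^2\rangle=1$, and $\rho$ is even and has period $\pi/2$. In the sector $0<\varphi<\pi/4$, the Steiner symmetry means that $\partial_2\Psi\ge0$ and $(\partial_1-\partial_2)\Psi\ge0$. Consequently $\rho\cos\varphi$ does not increase there and $\rho\cos(\pi/4-\varphi)$ does not decrease. In particular, $|\rho_\varphi|\le\rho$.

The two monotonicity properties bound $\rho$ from both sides by its value $\rho_0$ at any angle $\varphi_0$ of the sector. Integrating the squares of these bounds, we find
\begin{equation}
\frac{\rho_0^2}{2}\left(\sin2\varphi_0+\cos2\varphi_0\right)
\le\int_0^{\pi/4}d\varphi\,\rho^2\le\rho_0^2 .
\end{equation}
The integral equals $\pi/4$. Hence, at all angles,
\begin{equation}
\pi/4\le\rho^2\le\pi/2 .
\label{range}
\end{equation}

Let $w=\rho_\varphi^2/\rho$ and $d=1-\langle\rho\rangle^2$. Wirtinger's inequality for the period $\pi/2$ gives
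\begin{equation}
d\le\langle\rho w\rangle/16\le1/16 .
\label{wirt}
\end{equation}
Thus $\langle\rho\rangle>0.968$ and $d\le0.08\langle w\rangle$. Since $|\rho_\varphi|\le\rho$, we have $(\rho^2+\rho_\varphi^2)^{1/2}\ge\rho+(\sqrt2-1)w$. Then Eq.~(\ref{shape}) yields
\begin{align}
S(A_1)-1&\ge\left\langle(\rho^2+\rho_\varphi^2)^{1/2}\right\rangle^2-1
\nonumber\\
&\ge0.80\langle w\rangle-d\ge0.72\langle w\rangle .
\label{deficit}
\end{align}

Now fill this streamline with the trial curves $\pi r^2=A(1+\eta g)$, where $\eta=A/A_1$ and $g=\rho^2-1$. They enclose the area $A$. They are nested, because $1+2\eta g>0$ by Eq.~(\ref{range}). Their shape factor is
\begin{align}
\tilde S&=\left\langle\frac{r^2+r_\varphi^2}{A\,\partial_Ar^2}\right\rangle
\label{Strial}\\
&=1+\eta^2\left\langle\frac{2g^2}{1+2\eta g}
+\frac{\rho^3w}{(1+\eta g)(1+2\eta g)}\right\rangle ,
\nonumber
\end{align}
where we have used $\langle g\rangle=0$. Both fractions in the last line are convex in $\eta$. Replacing them by their chords on $0\le\eta\le1$, we obtain
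\begin{multline}
\int_0^1d\eta\,(\tilde S-1)\le
\left\langle g^2\left[\frac16+\frac1{2(2\rho^2-1)}\right]\right\rangle\\
+\left\langle w\left[\frac{\rho^3}{12}
+\frac{\rho}{4(2\rho^2-1)}\right]\right\rangle .
\label{chord}
\end{multline}

In the first average $g^2=(\rho-1)^2(\rho+1)^2$. By Eq.~(\ref{range}), the coefficient of $(\rho-1)^2$ is less than $4\times1.05$ for $\rho\le1$ and less than $5.1\times2/3$ for $\rho\ge1$. Also $\langle(\rho-1)^2\rangle=2d/(1+\langle\rho\rangle)\le1.02\,d$. By Eq.~(\ref{wirt}) the first average does not exceed $0.27\langle\rho w\rangle$. The total coefficient of $w$ in Eq.~(\ref{chord}) is then at most
\begin{equation}
0.27\rho+\frac{\rho^3}{12}+\frac{\rho}{4(2\rho^2-1)} .
\end{equation}
This function is convex in the interval (\ref{range}), and its values at the ends are below $0.69$ and $0.65$. Comparing with Eq.~(\ref{deficit}), we arrive at
\begin{equation}
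\int_0^1d\eta\,(\tilde S-1)\le\frac{23}{24}\,[S(A_1)-1].
\label{epi}
\end{equation}
All that matters below is that the factor is less than unity.

\subsection{Approach to the flat profile}

Put $y=f/f_0$ and $x=2Ay'/y$, so that $f'=f_0'\,y(1-x)$ and $x<1$. By Eq.~(\ref{upper}) and the monotonicity of $f$, we have $c\sqrt A\le y\le1$ near the center. Introduce $\Lambda(z)=z-1-\ln z\ge0$ and
\begin{equation}
M(A)=\frac1A\int_0^A\!dA_1\!
\left[(S-1)y^2+\Lambda(y^2)+\tfrac23\Lambda(1-x)\right].
\end{equation}
Integration by parts gives $\int_0^AdA_1\,x=2A\ln y-2\int_0^AdA_1\ln y$. It follows that the part of the functional (\ref{F1}) coming from $D_A$ equals
\begin{equation}
\tfrac32AM(A)+2A\ln y(A),
\end{equation}
up to a term that depends on $A$ only.

We now replace the flow inside the streamline $A_1$ by the trial flow with the curves constructed above and with $y\equiv y(A_1)$. Matching $\Psi$ at the boundary gives an admissible function, since $f$ remains continuous and decreasing. Its functional cannot be less than the minimum. By Eq.~(\ref{epi}), for almost all areas,
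\begin{equation}
M\le\tfrac{23}{24}(S-1)y^2+\Lambda(y^2).
\end{equation}
Differentiating the definition of $M$, we then find
\begin{equation}
AM'\ge\tfrac1{24}(S-1)y^2+\tfrac23\Lambda(1-x).
\end{equation}
Since $M\ge0$, this implies
\begin{equation}
\int_0^{1/2}\frac{dA}{A}\left[(S-1)y^2+\Lambda(1-x)\right]<\infty .
\label{finite}
\end{equation}

Two conclusions follow as $A\to0$. First, the mean of $(S-1)y^2$ over $(0,A)$ tends to zero. Second, $\Lambda(1-x)\ge c\min(x^2,|x|)$, so the integral of $|x|$ over any interval of $\ln A$ of fixed length tends to zero. As $x=2\,d\ln y/d\ln A$, we have $y(\lambda A)/y(A)\to1$, locally uniformly in $\lambda>0$. Because $y\le1$, the mean of $y^2$ over $(0,A)$ is $y^2(A)+o(1)$.

In the present notation Eq.~(\ref{energy}) reads
\begin{equation}
\frac3A\int_0^AdA_1\,Sy^2=1+\frac2{1-x}.
\end{equation}
Its left-hand side is $3y^2+o(1)$. Each interval $(A,2A)$ contains a point where $x=o(1)$, and at that point $y=1+o(1)$. Since $y$ varies slowly, $y\to1$ as $A\to0$.

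Finally, on any streamline $\overline{\bm V\cdot\bm e_\varphi}=f\int d\varphi\,r=Uy\langle\rho\rangle$. Therefore
\begin{multline}
U^{-2}\,\overline{(\bm V-U\bm e_\varphi)^2}\\
=(S-1)y^2+(1-y)^2+2y\,(1-\langle\rho\rangle).
\end{multline}
By Eqs.~(\ref{wirt}) and (\ref{deficit}), $1-\langle\rho\rangle\le d\le S-1$. Hence the mean of each term over $(0,A)$ tends to zero, which proves Eq.~(\ref{center}).

\end{document}
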